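\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\hS}{\widehat{\mathcal{S}}}

\begin{document}
\title{\bf\Large A short proof of Liu's stability theorem\\ for cancellative triple systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Liu proved that a cancellative triple system with shadow density near $(k-1)/k$ and edge density near $(k-1)/k^2$ is close to a blowup of a Steiner triple system on $k$ points. We give a short, self-contained proof. One weighted count shows that two vertices lying in no common edge typically have almost the same link, and the Steiner triple system is then read off from the links. Our error bound is linear where the original one has a square root, and it holds for every number of vertices. We also recover Liu's exact result and his theorem on local maxima of the feasible region function.

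\medskip

\textbf{Keywords}: cancellative triple system, shadow, stability, Steiner triple system, feasible region.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}\label{SEC:intro}
The Tur\'an problem for a family $\mathcal{F}$ of $r$-graphs asks how many edges an $r$-graph on $n$ vertices can have if it contains no member of $\mathcal{F}$. One of the few cases with $r\ge 3$ in which the answer is known goes back to a question of Katona. Call a $3$-graph {\em cancellative} if no three distinct edges $A,B,C$ satisfy $A\triangle B\subset C$. We identify hypergraphs with their edge sets, and write $t_r(n,\ell)$ for the size of the balanced complete $\ell$-partite $r$-graph on $n$ vertices.

\begin{theorem}[Bollob\'as \cite{BO74}]\label{THM:Bollobas}
The maximum size of an $n$-vertex cancellative $3$-graph is $t_3(n,3)$.
\end{theorem}

\subsection{Stability}
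Keevash and Mubayi \cite{KM04} showed that cancellative $3$-graphs of nearly maximum size are nearly $3$-partite. Liu \cite{LIU21} found a short proof of this with a linear error bound, and minimum degree versions appear in \cite{LMR23,LRW24}.

Other extremal structures arise when one prescribes the size of the {\em shadow} $\partial\cH$, the graph of pairs covered by edges of $\cH$.

\begin{theorem}[Liu--Mubayi \cite{LM21}]\label{THM:LM}
If $\cH$ is an $n$-vertex cancellative $3$-graph and $|\partial\cH|=xn^2/2$, then $|\cH|\le x(1-x)n^3/6+3n^2$.
\end{theorem}

A {\em Steiner triple system} is a $3$-graph that covers each pair of its vertices exactly once. The family ${\rm STS}(k)$ of such systems on $[k]$ is nonempty precisely when $k\equiv 1,3 \pmod 6$. Given a $3$-graph $\cS$ on $[k]$ and disjoint sets $V_1,\ldots,V_k$, the {\em blowup} $\cS[V_1,\ldots,V_k]$ consists of the triples with one vertex in each of $V_i,V_j,V_\ell$ for some $ij\ell\in\cS$. Subgraphs of blowups of $\cS$ are called {\em $\cS$-colorable}. For an $n$-vertex $3$-graph put $d(\cH)=|\cH|/\binom n3$ and $d(\partial\cH)=|\partial\cH|/\binom n2$.

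Balanced blowups of members of ${\rm STS}(k)$ are cancellative, and they attain the bound of Theorem~\ref{THM:LM} asymptotically at $x=(k-1)/k$. Our purpose is to give a simple proof of the corresponding stability theorem, which is the main result of \cite{LIU24}.

\begin{theorem}[Liu \cite{LIU24}]\label{THM:main}
Fix $k\ge3$ with $k\equiv1,3\pmod 6$, and fix $\delta>0$. There are $\epsilon>0$ and $n_0$ such that every cancellative $3$-graph $\cH$ on $n\ge n_0$ vertices with
\[
\left(d(\partial\cH)-\frac{k-1}{k}\right)^2+\left(d(\cH)-\frac{k-1}{k^2}\right)^2\le\epsilon
\]
can be made $\cS$-colorable, for some $\cS\in{\rm STS}(k)$, by deleting at most $\delta n^3$ edges.
\end{theorem}

For $k\ge7$ the only earlier proof we know is the one in \cite{LIU24}. It removes large cliques from $\partial\cH$, controls their total size through Theorem~\ref{THM:LM} and a series of optimizations, and applies the theorems of Tur\'an and Andr\'asfai--Erd\H{o}s--S\'os to obtain a $k$-partition. The Steiner triple system is then found by analyzing codegrees and links in several rounds.

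We keep the plan of finding the partition first and the triple system second, but use none of these tools. Vertices that are adjacent in $\partial\cH$ have disjoint links. Our main point, Lemma~\ref{LEMMA:count}, is that near equality in Theorem~\ref{THM:LM} forces nonadjacent vertices to have almost equal links on average. Grouping vertices with similar links gives the partition. Since vertices of one class are nearly interchangeable, any three classes span almost all or almost none of the possible edges, and the dense triples of classes form the Steiner triple system.

\medskip
\noindent{\bf Remarks.}
\begin{itemize}
\item The proof gives $\delta=O(\epsilon^{1/2})$ in Theorem~\ref{THM:main}, which is linear in the Euclidean distance. Theorem~\ref{THM:quant} has explicit constants.
\item Lemma~\ref{LEMMA:count} also proves Theorem~\ref{THM:LM}, without the term $3n^2$.
\item The closest precedent we know for Lemma~\ref{LEMMA:count} is the weighted count of nonadjacent pairs in \cite{LIU21}. It uses different weights, and the resulting bound is not tight at $x=(k-1)/k$ for $k\ge 7$. Three standard devices also appear below: the pairing of $t$ with $1/t$ from the usual proof of the friendship paradox, Vitali's selection of disjoint balls, and the method of canonical paths (see \cite{JS89}).
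\end{itemize}

The linear bound quickly gives the exact result as well. Let $s(n,k)$ be the largest size of an $n$-vertex blowup of a member of ${\rm STS}(k)$.

\begin{theorem}[Liu \cite{LIU24}]\label{THM:exact}
Fix $k\ge3$ with $k\equiv1,3\pmod 6$, and let $n$ be large. If $\cH$ is an $n$-vertex cancellative $3$-graph with $|\partial\cH|=t_2(n,k)$, then $|\cH|\le s(n,k)$, and equality forces $\cH$ to be a blowup of a member of ${\rm STS}(k)$.
\end{theorem}

\subsection{Feasible region}
For $x\in[0,1]$ let $g(x)$ be the supremum of all $y$ such that $(x,y)$ is a limit of the points $(d(\partial\cH),d(\cH))$ along a sequence of cancellative $3$-graphs whose orders tend to infinity. This is the {\em feasible region function} of Liu and Mubayi \cite{LM21}. They showed that $g((k-1)/k)=(k-1)/k^2$ for $k\equiv1,3\pmod6$, and asked whether these values are local maxima for $k\ge 7$. Liu proved that they are, with linear decay on both sides. We recover his theorem in the following form.

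\begin{theorem}[Liu \cite{LIU24}]\label{THM:local}
Fix $k\ge3$ with $k\equiv1,3\pmod 6$. For all sufficiently small $\epsilon>0$,
\[
g\left(\frac{k-1}{k}\pm\epsilon\right)\le\frac{k-1}{k^2}-\frac{\epsilon}{k}.
\]
\end{theorem}

Section~\ref{SEC:stability} contains the whole proof of Theorem~\ref{THM:main}. Theorems~\ref{THM:local} and~\ref{THM:exact} are deduced in Sections~\ref{SEC:local} and~\ref{SEC:exact}, and Section~\ref{SEC:remarks} has two closing remarks.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem~\ref{THM:main}}\label{SEC:stability}

\subsection{Preliminaries}
From now on $\cH$ is a cancellative $3$-graph on a set $V$ of $n\ge1$ vertices. The words {\em adjacent} and {\em independent} refer to the graph $\partial\cH$. Let $N(u)$ be the neighborhood of $u$ in this graph, and put
\[
M(u)=V\setminus N(u),\qquad m(u)=|M(u)|.
\]
Thus $u\in M(u)$, and every independent set containing $u$ lies in $M(u)$. Write $L(u)=\{vw\colon uvw\in\cH\}$ for the {\em link} of $u$, and $N(uv)=\{w\colon uvw\in\cH\}$. The {\em distance}
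\[
\rho(u,v)=|L(u)\triangle L(v)|
\]
satisfies the triangle inequality. We use cancellativity only through the following standard fact.

\begin{observation}\label{OBS:basic}
Adjacent vertices have disjoint links. Equivalently, $N(uv)\subset M(w)$ whenever $uvw\in\cH$.
\end{observation}

Indeed, if $uvw$ and $uvw'$ are distinct edges, then no edge contains their symmetric difference $ww'$.

For $u\in V$ define
\[
f(u)=\sum_{w\in N(u)}m(w)-2|L(u)|
\qquad\text{and}\qquad
h(u)=\frac1n\sum_{v\in M(u)}\rho(u,v).
\]
Both quantities vanish in a balanced blowup of a Steiner triple system with equal classes.

\begin{lemma}\label{LEMMA:count}
We have $f(u)\ge0$ for all $u\in V$, and $\sum_u h(u)\le\sum_u f(u)$. Moreover, for every real $a$,
\begin{equation}\label{equ:identity}
\sum_{u\in V}\Big(f(u)+(m(u)-a)^2\Big)=(n-2a)\big(n^2-2|\partial\cH|\big)+a^2n-6|\cH|.
\end{equation}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{LEMMA:count}]
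Fix $u$, and let $(v,w)$ range over the $2|L(u)|$ ordered pairs with $uvw\in\cH$. Each $w\in N(u)$ is the second entry of exactly $|N(uw)|$ pairs. Also $m(w)=|N(uv)|+|M(w)\setminus N(uv)|$ by Observation~\ref{OBS:basic}. Hence
\[
f(u)=\sum_{(v,w)}\left(\frac{m(w)}{|N(uw)|}-1\right)
=\sum_{(v,w)}\left(\frac{|N(uv)|}{|N(uw)|}-1\right)+\sum_{(v,w)}\frac{|M(w)\setminus N(uv)|}{|N(uw)|}.
\]
The first sum on the right is nonnegative: pair $(v,w)$ with $(w,v)$ and use $t+1/t\ge2$. Therefore
\[
nf(u)\ge\sum_{(v,w)}|M(w)\setminus N(uv)|\ge0.
\]
Summed over $u$, the middle expression counts the quadruples $(u,v,w,w')$ with $w'\in M(w)$ and $uv\in L(w)\setminus L(w')$. As the relation $w'\in M(w)$ is symmetric, their number is
\[
2\sum_{w}\sum_{w'\in M(w)}|L(w)\setminus L(w')|=\sum_w\sum_{w'\in M(w)}\rho(w,w')=n\sum_w h(w).
\]
This proves $\sum h\le\sum f$. Finally, $\sum_u f(u)=\sum_w (n-m(w))m(w)-6|\cH|$. So \eqref{equ:identity} follows from $(n-m)m+(m-a)^2=(n-2a)m+a^2$ and $\sum_w m(w)=n^2-2|\partial\cH|$.
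\end{proof}

If $|\partial\cH|=xn^2/2$ and $a=(1-x)n$, then the right side of \eqref{equ:identity} equals $x(1-x)n^3-6|\cH|$. The left side is nonnegative, so
\begin{equation}\label{equ:parabola}
|\cH|\le \frac{x(1-x)}6n^3.
\end{equation}

\subsection{Proof of Theorem~\ref{THM:main}}\label{SUBSEC:main}
We prove a quantitative version. It assumes nothing about the size of $n$ or the residue of $k$ modulo $6$.

\begin{theorem}\label{THM:quant}
Let $k\ge3$ be an integer and $0\le\epsilon\le1/(128k^9)$. If an $n$-vertex cancellative $3$-graph $\cH$ satisfies
\begin{equation}\label{equ:assumption}
|\partial\cH|\ge(1-\epsilon)\frac{k-1}{2k}n^2
\qquad\text{and}\qquad
|\cH|\ge(1-\epsilon)\frac{k-1}{6k^2}n^3,
\end{equation}
then there is $\cS\in{\rm STS}(k)$ such that $\cH$ can be made $\cS$-colorable by deleting at most $17k^6\epsilon n^3$ edges.
\end{theorem}

The corresponding bound in \cite{LIU24} is $20000k^6\epsilon^{1/2}n^3$, for small $\epsilon$ and large $n$.

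To deduce Theorem~\ref{THM:main}, note that $\binom nr\ge(1-3/n)n^r/r!$ for $r=2,3$, and that $k^2/(k-1)\le 2k$. So for small $\epsilon$ and $n\ge\epsilon^{-1/2}$, the hypothesis of Theorem~\ref{THM:main} gives \eqref{equ:assumption} with $3k\epsilon^{1/2}$ in place of $\epsilon$. It then suffices to delete $51k^7\epsilon^{1/2}n^3$ edges.

For the rest of this section we assume the hypotheses of Theorem~\ref{THM:quant} and put
\[
a=\frac nk,\qquad \gamma=\frac1{4k^2}.
\]
By \eqref{equ:assumption}, the right side of \eqref{equ:identity} is at most $\epsilon k(k-1)^2a^3\le\epsilon n^3$. Thus Lemma~\ref{LEMMA:count} gives
\begin{equation}\label{equ:small}
\sum_{u\in V}\Big(f(u)+(m(u)-a)^2\Big)\le\epsilon n^3
\qquad\text{and}\qquad
\sum_{u\in V}h(u)\le\epsilon n^3.
\end{equation}
The next two lemmas turn these estimates into structure.

\begin{lemma}\label{LEMMA:partition}
There is a set $U\subset V$ with $|U|\le32k^6\epsilon n$ such that $m(w)\le(1+\gamma)a$ for all $w$ in $W=V\setminus U$, and $W$ has a partition into independent sets $V_1,\ldots,V_k$ with
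\[
\tfrac{11}{12}a\le(1-k\gamma)a\le|V_i|\le(1+\gamma)a\qquad\text{for all } i\in[k].
\]
\end{lemma}

\begin{lemma}\label{LEMMA:pattern}
For such a partition there is a $3$-graph $\cS$ on $[k]$, covering each pair at most once, whose blowup $\hS=\cS[V_1,\ldots,V_k]$ satisfies $|\cH[W]\triangle\hS|\le4k^3\epsilon n^3$. Here $\cH[W]$ is the subgraph induced on $W$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{THM:quant} from Lemmas~\ref{LEMMA:partition} and~\ref{LEMMA:pattern}]
We have
\[
|\cH\setminus\hS|\le|U|n^2/2+4k^3\epsilon n^3\le17k^6\epsilon n^3,
\]
so it remains to check that $\cS$ covers every pair. It covers exactly $3|\cS|\le\binom k2$ pairs. By \eqref{equ:assumption} and $(1+\gamma)^3\le1+4\gamma$,
\[
(1-\epsilon)\binom k2\le\frac{3|\cH|}{a^3}\le3|\cS|(1+4\gamma)+51k^9\epsilon\le3|\cS|+\frac12+51k^9\epsilon.
\]
Hence the number of uncovered pairs is at most $1/2+52k^9\epsilon<1$.
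\end{proof}

\subsection{Proof of Lemma~\ref{LEMMA:partition}}
\begin{proof}[Proof of Lemma~\ref{LEMMA:partition}]
Let
\[
U=\left\{u\in V\colon f(u)+h(u)+(m(u)-a)^2>\gamma^2a^2\right\}.
\]
The three terms are nonnegative, so \eqref{equ:small} gives $|U|\le2\epsilon n^3/(\gamma a)^2=32k^6\epsilon n\le\gamma a$. Every $u\in W$ satisfies $f(u),h(u)\le\gamma^2a^2$ and $|m(u)-a|\le\gamma a$.

A vertex $u\in W$ has at least $n-m(u)-|U|\ge2(1-\gamma)a$ neighbors in $W$. By the definition of $f$, it follows that $2|L(u)|\ge2(1-\gamma)^2a^2-\gamma^2a^2>a^2$. Adjacent vertices have disjoint links, so
\begin{equation}\label{equ:far}
\rho(u,v)>a^2\qquad\text{for all adjacent } u,v\in W.
\end{equation}

For $u\in W$ consider the ball $B(u)=\{v\in V\colon\rho(u,v)\le a^2/4\}$. It misses at most $4nh(u)/a^2\le4\gamma^2n\le\gamma a$ vertices of $M(u)$, so
\[
|B(u)|\ge(1-2\gamma)a>\frac{n}{k+1}.
\]
Take a maximal family of pairwise disjoint balls $B(z_1),\ldots,B(z_t)$ with centers in $W$. Then $t\le k$. For each $u\in W$ the ball $B(u)$ meets some $B(z_i)$, and hence $\rho(u,z_i)\le a^2/2$. Put $u$ into $V_i$ for one such $i$, and let $V_i=\emptyset$ for $t<i\le k$.

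Two vertices of $V_i$ are at distance at most $a^2$, so $V_i$ is independent by \eqref{equ:far}. In particular $V_i\subset M(u)$ for each $u\in V_i$, which gives $|V_i|\le(1+\gamma)a$. In turn, for every $i\in[k]$,
\[
|V_i|\ge n-|U|-(k-1)(1+\gamma)a\ge(1-k\gamma)a\ge\tfrac{11}{12}a. \qedhere
\]
\end{proof}

\subsection{Proof of Lemma~\ref{LEMMA:pattern}}
\begin{proof}[Proof of Lemma~\ref{LEMMA:pattern}]
Every edge of $\cH[W]$ meets three different classes. For $T=\{i,j,\ell\}$ with $i<j<\ell$, let $e_T$ and $\bar e_T$ be the numbers of edges and non-edges of $\cH$ in $V_i\times V_j\times V_\ell$. Given an edge $uvw$ and a non-edge $u'v'w'$ in this product, change one coordinate at a time:
\[
uvw\ \to\ u'vw\ \to\ u'v'w\ \to\ u'v'w'.
\]
Consider the first step that leads from an edge to a non-edge. It replaces a vertex $z$ by a vertex $z'$ of the same class, so $z'\in M(z)$, and it keeps a pair $P\in L(z)\setminus L(z')$. The data $(z,z',P)$ determine $T$, the position of the step, and four of the six entries $u,v,w,u',v',w'$. Hence, by \eqref{equ:small},
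\begin{equation}\label{equ:paths}
\sum_Te_T\bar e_T\le n^2\sum_{z\in V}\sum_{z'\in M(z)}\rho(z,z')=n^3\sum_{z\in V}h(z)\le\epsilon n^6.
\end{equation}

Let $\cS$ consist of those $T$ for which $e_T\ge\frac23(e_T+\bar e_T)$. Since $e_T+\bar e_T\ge(\frac{11}{12}a)^3>\frac34a^3$, we have $e_T\ge a^3/4$ for $T\in\cS$ and $\bar e_T\ge a^3/4$ for $T\notin\cS$. So \eqref{equ:paths} gives
\[
|\cH[W]\triangle\hS|=\sum_{T\in\cS}\bar e_T+\sum_{T\notin\cS}e_T\le\frac4{a^3}\sum_Te_T\bar e_T\le4k^3\epsilon n^3.
\]

Suppose that $\cS$ has two distinct edges $ij\ell$ and $ij\ell'$. By averaging, some $u\in V_i$ and $v\in V_j$ satisfy
\[
|N(uv)\cap W|\ge\tfrac23\big(|V_\ell|+|V_{\ell'}|\big)\ge\tfrac{11}9a>(1+\gamma)a.
\]
But for any $w\in N(uv)\cap W$ we have $|N(uv)|\le m(w)\le(1+\gamma)a$ by Observation~\ref{OBS:basic}. This contradiction shows that $\cS$ covers each pair at most once.
\end{proof}

The proof of Theorem~\ref{THM:main} is now complete.

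%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem~\ref{THM:local}}\label{SEC:local}
From here on, implied constants depend only on $k$. The work lies in the following estimate, obtained for small $\eta$ and large $n$ in \cite{LIU24}.

\begin{theorem}\label{THM:left}
Let $k\ge3$ and $0\le\eta\le1/(256k^9)$. If $\cH$ is an $n$-vertex cancellative $3$-graph with $|\partial\cH|=(1-\eta)\frac{k-1}{2k}n^2$, then
\[
|\cH|\le\left(1-\tfrac32\eta+O(\eta^{3/2})\right)\frac{k-1}{6k^2}n^3.
\]
\end{theorem}

Letting $\eta$ tend to $k\epsilon/(k-1)$ gives $g(\frac{k-1}k-\epsilon)\le\frac{k-1}{k^2}-\frac{3\epsilon}{2k}+O(\epsilon^{3/2})$, while \eqref{equ:parabola} gives $g(\frac{k-1}k+\epsilon)\le\frac{k-1}{k^2}-\frac{k-2}k\epsilon$. Together these prove Theorem~\ref{THM:local}.

Under the hypotheses of Theorem~\ref{THM:quant} we keep the notation of Section~\ref{SEC:stability}, and put $b_i=|V_i|-a$. Since $\cS$ is a Steiner triple system,
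\begin{equation}\label{equ:expansion}
\begin{aligned}
|\partial\hS|&=\binom k2a^2+(k-1)a\sum_ib_i+\sum_{i<j}b_ib_j,\\
|\hS|&=\frac13\binom k2a^3+\frac{k-1}2a^2\sum_ib_i+a\sum_{i<j}b_ib_j+\sum_{ij\ell\in\cS}b_ib_jb_\ell.
\end{aligned}
\end{equation}
We also use the familiar fact that a graph with $q$ edges has at most $q^{3/2}$ triangles. It holds because a vertex of degree $d$ lies in at most $\min\{d^2,q\}\le d\sqrt q$ triangles.

\begin{lemma}\label{LEMMA:refined}
Under the hypotheses of Theorem~\ref{THM:quant}:
\begin{itemize}
\item[(a)] $|b_i|=O(\epsilon^{1/2}n)$ for all $i\in[k]$;
\item[(b)] for every $uv\in\partial\cH$, the set $N(uv)\cap W$ lies in one class or has size at most $a/4$;
\item[(c)] $|\cH[W]\setminus\hS|\le O(\epsilon^{1/2})\,|\hS\setminus\cH|$.
\end{itemize}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{LEMMA:refined}]
(a) If $b_i>0$, then $m(u)-a\ge b_i$ for all $u\in V_i$, so $ab_i^2\le\epsilon n^3$ by \eqref{equ:small}. The bound for negative $b_i$ follows from $\sum_ib_i=-|U|$.

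(b) If $N(uv)$ contains $w\in V_i$ and $w'\in V_j$ with $i\ne j$, then
\[
N(uv)\subset M(w)\cap M(w')\subset(M(w)\setminus V_i)\cup(M(w')\setminus V_j).
\]
By Lemma~\ref{LEMMA:partition}, the last set has size at most $2(k+1)\gamma a\le a/4$.

(c) Let $X$ be the shadow of $\cH[W]\setminus\hS$. Take $uv\in X$, say with $u\in V_i$ and $v\in V_j$, and let $ij\ell\in\cS$. The set $N(uv)\cap W$ has a vertex outside $V_\ell$, so $|N(uv)\cap V_\ell|\le a/4$ by (b). Thus $uv$ lies in at least $2a/3$ members of $\hS\setminus\cH$, and $|X|\le5|\hS\setminus\cH|/a$. Now use $|\cH[W]\setminus\hS|\le|X|^{3/2}$ and $|\hS\setminus\cH|\le4k^3\epsilon n^3$.
\end{proof}

As in \cite{LIU24}, we finish by charging about $a/2$ edges to each pair that is removed from or added to the shadow of the blowup.

\begin{proof}[Proof of Theorem~\ref{THM:left}]
We may assume \eqref{equ:assumption} with $\epsilon=2\eta$, since otherwise the bound already holds. Let $Y=\partial\hS\setminus\partial\cH$. Each pair of $Y$ lies in at least $\min_i|V_i|$ members of $\hS\setminus\cH$, so $|Y|=O(\epsilon n^2)$. At most $|Y|^{3/2}$ triples contain three pairs of $Y$, and therefore
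\[
|Y|\min_i|V_i|\le2|\hS\setminus\cH|+|Y|^{3/2}.
\]
With Lemma~\ref{LEMMA:refined}~(a) and (c), this gives $|\cH[W]|\le|\hS|-\frac a2|Y|+O(\epsilon^{3/2}n^3)$.

Let $Z$ be the set of pairs of $\partial\cH$ between $U$ and $W$, so $|Z|=O(\epsilon n^2)$. An edge with exactly one vertex in $U$ contains two pairs of $Z$. By Lemma~\ref{LEMMA:refined}~(a) and (b), the number of such edges is at most $\frac12|Z|\max_i|V_i|\le\frac a2|Z|+O(\epsilon^{3/2}n^3)$. Only $O(\epsilon^2n^3)$ edges have two or more vertices in $U$. Since $|\partial\cH|\ge|\partial\hS|-|Y|+|Z|$, we obtain
\[
|\cH|-\frac a2|\partial\cH|\le|\hS|-\frac a2|\partial\hS|+O(\epsilon^{3/2}n^3)
=-\frac16\binom k2a^3+\frac a2\sum_{i<j}b_ib_j+O(\epsilon^{3/2}n^3),
\]
where the equality uses \eqref{equ:expansion}. Finally, $2\sum_{i<j}b_ib_j\le(\sum_ib_i)^2=|U|^2=O(\epsilon^2n^2)$ and $|\partial\cH|=(1-\eta)\binom k2a^2$. Hence $|\cH|\le(\frac13-\frac\eta2)\binom k2a^3+O(\eta^{3/2}n^3)$, as required.
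\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem~\ref{THM:exact}}\label{SEC:exact}
Since Theorem~\ref{THM:quant} holds for all $n$, we may let $\epsilon$ depend on $n$.

\begin{proof}[Proof of Theorem~\ref{THM:exact}]
Suppose that $|\partial\cH|=t_2(n,k)$ and $|\cH|\ge s(n,k)$. The expansions \eqref{equ:expansion} hold for every blowup of a member of ${\rm STS}(k)$. For a balanced blowup on $n$ vertices we have $\sum_ib_i=0$ and $|b_i|<1$, so
\[
t_2(n,k)\ge\binom k2a^2-O(1)\qquad\text{and}\qquad s(n,k)\ge\frac13\binom k2a^3-O(n).
\]
Thus $\cH$ satisfies \eqref{equ:assumption} with $\epsilon=O(n^{-2})$. Take $U$ and $\hS$ as in Section~\ref{SEC:stability}. Then $|U|=O(1/n)$, so for large $n$ the set $U$ is empty. By Lemma~\ref{LEMMA:refined}~(c),
\[
s(n,k)\le|\cH|=|\hS|-|\hS\setminus\cH|+|\cH\setminus\hS|\le s(n,k)-\big(1-O(1/n)\big)|\hS\setminus\cH|.
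\]
Hence $\hS\setminus\cH$ is empty, and so is $\cH\setminus\hS$, again by Lemma~\ref{LEMMA:refined}~(c). Therefore $\cH=\hS$ and $|\cH|=s(n,k)$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Concluding remarks}\label{SEC:remarks}
$\bullet$ In Theorem~\ref{THM:quant} the existence of a Steiner triple system on $k$ points is a conclusion. So for $k\ge4$ with $k\not\equiv1,3\pmod6$ its hypotheses cannot be met, and we get the explicit gap
\[
g\left(\frac{k-1}k\right)\le\left(1-\frac1{128k^9}\right)\frac{k-1}{k^2}.
\]

\noindent$\bullet$ We have not optimized the dependence on $k$ in this gap or in Theorem~\ref{THM:quant}. The argument describes only those $3$-graphs that nearly attain \eqref{equ:parabola}, and it does not determine $g$ between consecutive local maxima given by Theorem~\ref{THM:local}.

\begin{thebibliography}{9}

\bibitem{BO74}
B.~Bollob\'as.
\newblock Three-graphs without two triples whose symmetric difference is contained in a third.
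\newblock {\em Discrete Math.}, 8:21--24, 1974.

\bibitem{JS89}
M.~Jerrum and A.~Sinclair.
\newblock Approximating the permanent.
\newblock {\em SIAM J. Comput.}, 18:1149--1178, 1989.

\bibitem{KM04}
P.~Keevash and D.~Mubayi.
\newblock Stability theorems for cancellative hypergraphs.
\newblock {\em J. Combin. Theory Ser. B}, 92:163--175, 2004.

\bibitem{LIU21}
X.~Liu.
\newblock New short proofs to some stability theorems.
\newblock {\em European J. Combin.}, 96:103350, 2021.

\bibitem{LIU24}
X.~Liu.
\newblock Cancellative hypergraphs and Steiner triple systems.
\newblock {\em J. Combin. Theory Ser. B}, 2024.
\newblock Our comparisons refer to arXiv:1912.11917.

\bibitem{LM21}
X.~Liu and D.~Mubayi.
\newblock The feasible region of hypergraphs.
\newblock {\em J. Combin. Theory Ser. B}, 148:23--59, 2021.

\bibitem{LMR23}
X.~Liu, D.~Mubayi, and C.~Reiher.
\newblock A unified approach to hypergraph stability.
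\newblock {\em J. Combin. Theory Ser. B}, 158:36--62, 2023.

\bibitem{LRW24}
X.~Liu, S.~Ren, and J.~Wang.
\newblock Andr\'asfai--Erd\H{o}s--S\'os theorem for the generalized triangle.
\newblock arXiv:2410.20832, 2024.

\end{thebibliography}
\end{document}
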